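\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iwr}{\mathbin{{\wr}{\wr}_*}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

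\title{Quantum automorphism groups of circle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which compact quantum groups are quantum automorphism groups of circle graphs. They are built from quantum symmetric groups and finite subgroups of $O(2)$ by free products and free (inhomogeneous) wreath products. This extends the quantum Jordan theorem for trees to a class that contains all outerplanar, distance-hereditary and permutation graphs. The proof shows that the quantum automorphisms of an arbitrary graph respect a decomposition along splits, and that a prime circle graph has no quantum symmetry.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jordan \cite{Jor}, direct products and wreath products with symmetric groups generate precisely the automorphism groups of trees. Van Dobben de Bruyn, Kar, Roberson, Schmidt and Zeman \cite{DKRSZ}, and independently Meunier \cite{Meu}, found the quantum counterpart: the quantum automorphism groups of trees are generated from the trivial group by free products and free wreath products with Wang's quantum symmetric groups $\Sym_n^+$ \cite{Wan}. Here we extend this theorem from trees to \emph{circle graphs}, the intersection graphs of chords of a circle.

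Several extensions are already known. Meunier \cite{Meu} treated cographs and tree-cographs, and Freslon, Meunier and Pournajafi \cite{FMP2} treated block graphs and block-cographs. Van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman \cite{DFKRZ} introduced the free inhomogeneous wreath product $\iwr$ and used it to compute the quantum automorphism groups of outerplanar graphs. These results rest on decompositions into components, co-components and blocks.

Forests, cographs and block graphs are distance-hereditary. Distance-hereditary graphs \cite{Bou88}, outerplanar graphs \cite{WP} and permutation graphs are all circle graphs. The classical automorphism groups of circle graphs were described by Klav\'ik and Zeman \cite{KZ} using Cunningham's split decomposition \cite{Cun}, and our main theorem is a quantum version of their result. To state it, define a \emph{line action} $(\Gamma,\Omega)$ to be a finite subgroup $\Gamma$ of $O(2)$ together with a finite nonempty $\Gamma$-invariant set $\Omega$ of affine lines in $\mathbb{R}^2$ on which $\Gamma$ acts faithfully.

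\begin{theorem}\label{thm:main}
Let $\cR$ be the smallest class of compact quantum groups with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The trivial group $\one$ belongs to $\cR$.
\item $\cR$ is closed under free products.
\item $\cR$ is closed under $\GG\mapsto\GG\wr_*\Sym_n^+$ for every $n$.
\item If $(\Gamma,\Omega)$ is a line action with $m$ orbits, $\Gamma$ consists of diagonal matrices, and $\GG_1,\dots,\GG_m\in\cR$, then $(\GG_1,\dots,\GG_m)\iwr\Gamma\in\cR$.
\end{enumerate}
Let $\cC$ be the class of all $(\GG_1,\dots,\GG_m)\iwr\Gamma$, where $\GG_1,\dots,\GG_m\in\cR$ and $(\Gamma,\Omega)$ is any line action with $m$ orbits. Then, up to isomorphism, the quantum automorphism groups
\begin{enumerate}[label=\textup{(\alph*)}]
\item of rooted connected circle graphs are exactly the members of $\cR$;
\item of connected circle graphs are exactly the members of $\cC$;
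\item of all circle graphs are exactly the free products of quantum groups $\GG\wr_*\Sym_n^+$ with $\GG\in\cC$ and $n\ge1$.
\end{enumerate}
\end{theorem}

Rules (i)--(iii) are the rules for trees. In (iv) the group $\Gamma$ is a subgroup of $\mathbb{Z}_2\times\mathbb{Z}_2$. Larger cyclic and dihedral groups appear at most once in each connected component. As for trees, the resulting expression can be found in polynomial time (Remark~\ref{rem:algorithm}). The proof also gives the following.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Distance-hereditary graphs have the same class of quantum automorphism groups as trees.
\item A circle graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports.
\end{enumerate}
\end{corollary}

The proof has two main steps. The first, in Section~\ref{sec:reduction}, applies to every connected graph. It produces a partition along splits that is preserved by quantum automorphisms and whose quotient is prime, complete or a star. This replaces the passage to the center of a tree. The simplest splits, given by twins and pendant vertices, were used in a similar way for the Weisfeiler--Leman algorithm by Gavrilyuk, Nedela and Ponomarenko \cite{GNP}.

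The second step, in Sections~\ref{sec:diagrams} and~\ref{sec:prime}, shows that prime circle graphs have no quantum symmetry. Their chord diagrams are unique, but uniqueness by itself constrains only classical automorphisms. We show that fixing one vertex and making one binary choice lets color refinement identify all vertices. Section~\ref{sec:orbitals} explains why this forces commutativity. The two steps are combined in Section~\ref{sec:main}.

\section{Preliminaries}

Graphs are finite and simple. We write $A_X$ for the adjacency matrix of $X$, $d$ for its distance, and $X[S]$ for an induced subgraph. The set $N(S)$ consists of the vertices outside $S$ with a neighbour in $S$, and $N[S]=S\cup N(S)$. Two vertices $x,y$ are \emph{twins} if they have the same neighbours outside $\{x,y\}$. A star has at least three vertices. Two nontrivial automorphisms are \emph{disjoint} if their supports are disjoint. Graphs may carry vertex colors, which all isomorphisms must preserve. A \emph{root} is a vertex with a color of its own.

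\begin{definition}
A \emph{magic unitary} is a matrix of projections in a nonzero unital $C^*$-algebra whose rows and columns sum to $1$. A \emph{quantum isomorphism} from $X$ to $X'$ is a magic unitary $v$ indexed by $V(X)\times V(X')$ such that $A_Xv=vA_{X'}$, and $v_{xa}=0$ whenever $x$ and $a$ have different colors. Following \cite{Meu}, we call $X$ \emph{superrigid} if every graph quantum isomorphic to $X$ is isomorphic to $X$.

The \emph{quantum automorphism group} $\Qut(X)$ \cite{Ban} is given by the universal $C^*$-algebra $C(\Qut(X))$ generated by the entries of a quantum isomorphism $u$ from $X$ to itself, with comultiplication $u_{xy}\mapsto\sum_zu_{xz}\otimes u_{zy}$. The graph has \emph{quantum symmetry} if this algebra is not commutative. Otherwise $\Qut(X)=\Aut(X)$.
\end{definition}

\begin{definition}[\cite{DFKRZ}]
Let $\HH$ be a quantum permutation group on a set $\Omega$, with magic unitary $h$ and orbits $\Omega_1,\dots,\Omega_m$. Let $\GG_1,\dots,\GG_m$ be quantum permutation groups. For $\alpha\in\Omega_i$ let $\GG_\alpha$ be a copy of $\GG_i$, with magic unitary $g^\alpha$. The algebra of the \emph{free inhomogeneous wreath product} $(\GG_1,\dots,\GG_m)\iwr\HH$ is the unital free product of $C(\HH)$ and all the $C(\GG_\alpha)$, modulo the relations $[g^\alpha_{pq},h_{\alpha\beta}]=0$. Its fundamental representation is the magic unitary with entries $h_{\alpha\beta}g^\alpha_{pq}$. We also write $(\GG_\alpha)_{\alpha\in\Omega}\iwr\HH$.
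\end{definition}

For trivial $\HH$ this is the free product. For $m=1$ it is Bichon's free wreath product $\GG_1\wr_*\HH$ \cite{Bic}. Comparing presentations gives
\begin{equation}\label{eq:degenerate}
(\GG_1,\dots,\GG_m)\iwr(\Sym_{n_1}^+*\dots*\Sym_{n_m}^+)\cong(\GG_1\wr_*\Sym_{n_1}^+)*\dots*(\GG_m\wr_*\Sym_{n_m}^+).
\end{equation}

\begin{definition}
Let $V=V(X)$. For $S\subseteq V$, let $\partial S$ be the set of vertices of $S$ with a neighbour outside $S$. We call $S$ a \emph{side} if every vertex of $\partial S$ is adjacent to every vertex of $\partial(V\setminus S)$. If moreover $S$ and $V\setminus S$ both have at least two vertices, they form a \emph{split}. Two sides $S,T$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$ and $V\setminus(S\cup T)$ are all nonempty. A side, or the corresponding split, is \emph{strong} if it crosses no side. A graph is \emph{prime} if it is connected, has at least five vertices and has no split.
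\end{definition}

A prime graph has no twins and no vertex of degree one. The following is part of Cunningham's decomposition theorem. The parts in (b) are the branches at a complete or star node of the split tree; see \cite[Section 2.2]{GPTC}.

\begin{theorem}[\cite{Cun}]\label{thm:cunningham}
Let $X$ be a connected graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ has no strong split, then it is prime, complete or a star.
\item If a side $S$ is not strong, then $V(X)$ has a partition into strong sides such that every union of parts is a side, and both $S$ and its complement are unions of at least two parts.
\end{enumerate}
\end{theorem}

A \emph{chord diagram} of a circle graph assigns to each vertex a chord, with all ends distinct, so that two chords cross exactly when the vertices are adjacent. Only the cyclic order of the ends matters. We identify vertices with their chords.

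\begin{theorem}[\cite{Bou87}; see also \cite{Cou}]\label{thm:bouchet}
The chord diagram of a prime circle graph is unique up to reflection.
\end{theorem}

\section{Quantum orbitals and equitable partitions}\label{sec:orbitals}

For a magic unitary $v$ and scalar matrices $M,M'$, we have the standard equivalence
\begin{equation}\label{eq:intertwine}
Mv=vM'\quad\Longleftrightarrow\quad M_{xy}=M'_{ab}\ \text{ whenever }v_{xa}v_{yb}\ne0.
\end{equation}
Let $X$ be a graph with vertex set $V$, and let $u$ be the magic unitary of $\Qut(X)$. By \cite{LMR}, the condition $u_{xa}u_{yb}\neq0$ defines an equivalence relation $(x,y)\sim(a,b)$ on $V\times V$. Its classes are the \emph{orbitals} of $X$. The \emph{orbits} are defined in the same way by $u_{xa}\ne0$.

A real matrix is \emph{invariant} if it is constant on orbitals, or equivalently if it commutes with $u$. A relation, a partition or a vertex set is invariant if the associated $0$--$1$ matrix is. Invariant matrices are closed under linear combinations, products, transposition and entrywise operations. In particular, distance is invariant, and so is reachability in an invariant digraph.

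\begin{lemma}[{\cite[Theorem 3.3]{FMP1}}]\label{lem:blocks}
Let $v$ be a quantum isomorphism from $X$ to $X'$. Let $E,E'$ be the matrices of equivalence relations with $Ev=vE'$. For classes $S,S'$ and any $y\in S$, $b\in S'$, the element
\[
w_{SS'}=\sum_{c\in S'}v_{yc}=\sum_{z\in S}v_{zb}
\]
is independent of $y$ and $b$, and $w$ is a magic unitary. If $w_{SS'}\ne0$, then the $S\times S'$ block of $v$ is a quantum isomorphism from $X[S]$ to $X'[S']$ over an algebra with unit $w_{SS'}$.
\end{lemma}

\begin{corollary}\label{cor:restrict}
Let $Y$ be an invariant vertex set or a connected component of $X$. Two pairs in $Y\times Y$ that lie in one orbital of $X$ also lie in one orbital of $X[Y]$, taken with or without its colors.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:blocks}, the $Y\times Y$ block of $u$ satisfies the relations of $\Qut(X[Y])$.
\end{proof}

A partition $\pi$ of $V$ into \emph{cells} is \emph{equitable} if vertices in the same cell have equally many neighbours in each cell. It is \emph{discrete} if all cells are singletons. A \emph{$\pi$-set} is a union of cells. If $\pi$ is equitable and $Z,Z'$ are $\pi$-sets, then so is the set of vertices with a given number of neighbours in $Z$. By iteration, so is the union of the components of $X[Z]$ that have a neighbour in $Z'$.

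For a vertex $x$, the \emph{$x$-cells} are the nonempty sets $\{y:(x,y)\in R\}$, where $R$ is an orbital. They form an equitable partition in which $\{x\}$ is a cell. If $a$ is in the orbit of $x$, then the orbital that defines an $x$-cell $C$ also defines an $a$-cell $C^a$. The correspondence $C\mapsto C^a$ preserves sizes and numbers of neighbours between cells. These facts follow from closure under products.

We next use a version of the Terwilliger algebra. For related methods in the study of quantum symmetry, see \cite{Cha,Mar}. Let $\cA$ be the real algebra of families $M=(M_x)_{x\in V}$ of $V\times V$ matrices that is generated by the families
\[
M_x=F\qquad\text{and}\qquad M_x=\diag\big((F_{xy})_{y\in V}\big),\qquad F\text{ invariant}.
\]
Put $\cA_x=\{M_x:M\in\cA\}$. Both algebras are closed under transposition.

\begin{lemma}\label{lem:diagonal}
For $M\in\cA$, the function $(x,y)\mapsto(M_x)_{yy}$ is invariant.
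\end{lemma}
\begin{proof}
Let $U^{xa}$ be the matrix with $(y,b)$ entry $u_{xa}u_{yb}$. The identity $M_xU^{xa}=U^{xa}M_a$ holds for the generators of $\cA$, and hence for all $M\in\cA$. Multiplying its $(y,b)$ entry on the right by $u_{yb}$ gives $(M_x)_{yy}u_{xa}u_{yb}=(M_a)_{bb}u_{xa}u_{yb}$.
\end{proof}

A \emph{terminal component} of a digraph is a strongly connected component that no arc leaves. For an undirected graph, these are just the connected components.

\begin{lemma}\label{lem:terminal}
For $x\in V$ let $D_x$ be a loopless digraph on $V$. Suppose that the presence of an arc $y\to z$ in $D_x$ depends only on the orbitals of $(x,y)$, $(x,z)$ and $(y,z)$. Then the orbital of $(x,y)$ determines whether $y$ lies in a terminal component of $D_x$, and if so, the size of that component.
\end{lemma}
\begin{proof}
The adjacency matrices $B_x$ of the $D_x$ form a member of $\cA$. So do the diagonal matrices $\Lambda_x$ of out-degrees. The matrix $P_x=I+(B_x-\Lambda_x)/|V|$ is stochastic with positive diagonal, so its powers converge to a matrix $P_x^\infty$. Since $\cA$ is finite-dimensional, $P^\infty\in\cA$. Now $y$ lies in a terminal component if and only if $(P^\infty_x)_{yy}>0$, so Lemma~\ref{lem:diagonal} gives the first assertion.

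Keep only the arcs between such vertices, and add their reverses. The new family again satisfies the hypothesis. For it, $P_x$ is symmetric, and $(P_x^\infty)_{yy}$ is the reciprocal of the size of the component of $y$.
\end{proof}

The next lemma controls the effect of one binary choice.

\begin{lemma}\label{lem:halving}
Let $Z_1,Z_2$ be disjoint, possibly empty, vertex sets whose union $Z$ is a union of $x$-cells. Suppose that $E=1_{Z_1}1_{Z_1}^{T}+1_{Z_2}1_{Z_2}^{T}$ belongs to $\cA_x$. Then there is an equitable partition $\pi$ that divides each $x$-cell into at most two cells and for which $Z_1$ and $Z_2$ are $\pi$-sets.
\end{lemma}
\begin{proof}
Put $s=1_{Z_1}-1_{Z_2}$. Then $ss^T=2E-1_Z1_Z^T\in\cA_x$. Let $F_+$ be the space of real functions that are constant on $x$-cells, and let $F_-=\cA_xs$. The pointwise product of $Ms$ and $M's$ is the diagonal of $Mss^TM'^T$, so $F_-F_-\subseteq F_+$ by Lemma~\ref{lem:diagonal}. Also $F_+F_-\subseteq F_-$, and both spaces are stable under $A_X$. Hence $F_++F_-$ is a unital algebra of functions that is stable under $A_X$. It therefore consists of the functions that are constant on the cells of an equitable partition $\pi$. It contains $s$, so $Z_1$ and $Z_2$ are $\pi$-sets.

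Suppose that $f\in F_-$ does not vanish identically on an $x$-cell $C$. Then $f^2$ is a nonzero constant on $C$, and $ff'$ is constant on $C$ for every $f'\in F_-$. Thus the restriction of $F_-$ to $C$ is one-dimensional, and $C$ contains at most two cells of $\pi$.
\end{proof}

\begin{remark}\label{rem:pair}
If $Z$ is a union of $x$-cells with $|Z|\le2$, the lemma applies with $|Z_1|,|Z_2|\le1$, since then $E=\diag(1_Z)$. So each element of $Z$ can be made a cell of $\pi$.
\end{remark}

\begin{lemma}\label{lem:small}
Let $X$ be a connected component of a graph $W$, and let $u$ be the magic unitary of $\Qut(W)$. Suppose that $X$ has no disjoint automorphisms, and that for some $x\in V(X)$ all $x$-cells of $W$ inside $V(X)$ have size at most two.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u_{xa}\ne0$, there is an isomorphism $\varphi$ from $X$ onto an induced subgraph of $W$ with $\varphi(x)=a$.
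\item If $W=X$, then $X$ has no quantum symmetry.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the union of the two-element $x$-cells in $V(X)$. Between two such cells there are no edges, all four edges, or a perfect matching. In the last case call the cells \emph{linked}. Exchanging the two elements of every cell in one connected component of the link relation is an automorphism of $X$. So there is at most one such component, and $P$ is the support of an automorphism $\sigma$.

Let $p=u_{xa}\ne0$. For an $x$-cell $C$, we have $pu_{yb}=0$ if exactly one of $y\in C$ and $b\in C^a$ holds. In particular, for $y\in V(X)\setminus P$ there is a vertex $\varphi(y)$ with $pu_{y\varphi(y)}=p$. Next let $C,D$ be linked, and let $y\in C$ and $b\in C^a$ have neighbours $z\in D$ and $c\in D^a$. Multiplying the $(y,c)$ entry of $uA_W=A_Wu$ on the left by $p$ gives
\begin{equation}\label{eq:link}
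pu_{yb}=pu_{zc}.
\end{equation}
If $P\neq\emptyset$, fix $y_0\in P$, and take any $b_0$ with $pu_{y_0b_0}\ne0$. By \eqref{eq:link}, for every $y\in P$ there is a vertex $\varphi(y)$ with $pu_{y\varphi(y)}=pu_{y_0b_0}$.

If $y\notin P$, or if $y,z\in P$, then $pu_{y\varphi(y)}u_{z\varphi(z)}=pu_{z\varphi(z)}\ne0$. Taking adjoints for the remaining case, we get $u_{y\varphi(y)}u_{z\varphi(z)}\ne0$ for all $y,z\in V(X)$. So $\varphi$ is injective and preserves colors, adjacency and non-adjacency. This proves (a).

Let $W=X$. If $P=\emptyset$, then each $u_{yb}=\sum_au_{xa}u_{yb}$ is a sum of entries of row $x$, and these commute. Otherwise, the same formula and \eqref{eq:link} show that rows $x$ and $y_0$ generate $C(\Qut(X))$. Suppose that $u_{xa}u_{y_0b_0}u_{xa'}\ne0$ with $a\ne a'$. Let $\varphi,\varphi'$ be the automorphisms constructed from $(a,b_0)$ and $(a',b_0)$. For every $y\in P$,
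\[
0\neq u_{xa}u_{y_0b_0}u_{xa'}=u_{xa}u_{y\varphi(y)}u_{y\varphi'(y)}u_{xa'},
\]
so $\varphi(y)=\varphi'(y)$. Then $\varphi^{-1}\varphi'$ and $\sigma$ are disjoint automorphisms, a contradiction. Summing over $a'$ gives $u_{xa}u_{y_0b_0}=u_{xa}u_{y_0b_0}u_{xa}$. This element is self-adjoint, so the two rows commute.
\end{proof}

\section{Reduction to prime graphs}\label{sec:reduction}

The results of this section hold for arbitrary graphs. We begin with a metric description of sides.

\begin{lemma}\label{lem:metric}
In a connected graph, $S$ is a side if and only if, for all $x,y\in S$, the difference $d(x,z)-d(y,z)$ is independent of $z\notin S$. Consequently, the union of two intersecting sides is a side.
\end{lemma}
\begin{proof}
Let $T$ be the complement of $S$, and assume that both are nonempty. If $S$ is a side, then $d(x,z)=d(x,\partial S)+1+d(z,\partial T)$ on $S\times T$. Conversely, the stated condition gives $d(x,z)=f(x)+g(z)$ on $S\times T$. The minimum of this function is $1$. So $x$ and $z$ are adjacent exactly when $x$ minimises $f$ and $z$ minimises $g$.
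\end{proof}

\begin{proposition}\label{prop:family}
Let $X$ be a connected graph on $n$ vertices that has a strong split. There is a nonempty family $\cS$ of disjoint strong sides, each of size between $2$ and $n/2$, such that the relation of lying in a common member of $\cS$ is invariant.
\end{proposition}
\begin{proof}
Call a side \emph{small} if its size is between $2$ and $n/2$. An \emph{atom at $x$} is an inclusion-minimal small side containing $x$. We first show that atoms can be read off from orbitals.

For $x\ne y$, call $t$ the \emph{majority value} of $(x,y)$ if $d(x,z)-d(y,z)=t$ for at least $n/2$ vertices $z\notin\{x,y\}$. There is at most one such value. Its existence and its value depend only on the orbital of $(x,y)$. Define a digraph $D_x$ as follows: for distinct $y,z\ne x$ there is an arc $y\to z$ unless $d(x,z)-d(y,z)$ is the majority value of $(x,y)$.

If $S$ is a small side containing $x$, then no arc of $D_x$ leaves $S\setminus\{x\}$, by Lemma~\ref{lem:metric}. Conversely, if no arc leaves $U\subseteq V(X)\setminus\{x\}$, then $U\cup\{x\}$ is a side by the same lemma. Hence the atoms at $x$ are the sets $U\cup\{x\}$, where $U\ne\{x\}$ is a terminal component of $D_x$ with $|U|\le n/2-1$. Let $D$ be the digraph with an arc from $x$ to every other vertex of every atom at $x$. By Lemma~\ref{lem:terminal}, $D$ is invariant.

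Let $\cS$ consist of the terminal components of $D$ with size between $2$ and $n/2$. The associated relation is invariant. Each member of $\cS$ is a connected union of atoms, so it is a side by Lemma~\ref{lem:metric}.

Let $B$ be a small strong side and $x\in B$. An atom at $x$ does not cross $B$, and its union with $B$ has fewer than $n$ vertices. By minimality it lies in $B$. So no arc of $D$ leaves $B$, while every vertex of $B$ has an outgoing arc. Therefore $B$ contains a member of $\cS$. In particular $\cS\ne\emptyset$.

Finally, suppose that $S\in\cS$ is not strong, and take the partition of Theorem~\ref{thm:cunningham}(b). Since $S$ is strongly connected in $D$, the previous paragraph shows that all parts inside $S$ are singletons. Some part $B$ outside $S$ has at most $(n-2)/2$ vertices. For $x\in S$, the set $B\cup\{x\}$ is a small side, so it contains an atom at $x$. Thus an arc of $D$ leaves $S$, a contradiction.
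\end{proof}

\begin{definition}
Let $\cP$ be a partition of $V(X)$ into sides. The \emph{quotient} $X/\cP$ has vertex set $\cP$, and two classes are adjacent if some edge joins them. The \emph{piece} $X_S$ of a class $S$ is $X[S]$ together with a root, in a new color, that is adjacent to exactly the vertices of $\partial S$.
\end{definition}

The edges between adjacent classes $S$ and $T$ are all pairs in $\partial S\times\partial T$, so the quotient and the pieces determine $X$. If $X$ is connected and $|\cP|\ge2$, then the quotient and the pieces are connected. Apart from their colors, they are then isomorphic to induced subgraphs of $X$.

\begin{lemma}\label{lem:quotient}
In Lemma~\ref{lem:blocks}, suppose that $E$ and $E'$ come from partitions $\cP$ and $\cP'$ into sides. Then $w$ is a quantum isomorphism from $X/\cP$ to $X'/\cP'$. If $w_{SS'}\ne0$, then the $S\times S'$ block of $v$ extends to a quantum isomorphism from $X_S$ to $X'_{S'}$.
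\end{lemma}
\begin{proof}
Let $B$ and $B'$ be the adjacency matrices of the edges between different classes. By \eqref{eq:intertwine}, $Bv=vB'$. Hence $v_{yb}\ne0$ implies that row $y$ of $B$ and row $b$ of $B'$ have equal sums. So the block respects $\partial S$ and $\partial S'$, and it extends with the entry $w_{SS'}$ at the roots.

If $S$ and $T$ are adjacent, choose adjacent vertices $y\in S$ and $z\in T$. Then $w_{SS'}w_{TT'}=\sum_{b\in S',\,c\in T'}v_{yb}v_{zc}$ vanishes unless $S'$ and $T'$ are adjacent. The reverse implication is symmetric.
\end{proof}

\begin{theorem}\label{thm:partition}
Every connected graph $X$ on $n\ge3$ vertices has an invariant partition $\cP$ into sides of size at most $n-2$ such that $X/\cP$ is prime, complete or a star. If $r$ is a root of $X$, we may require that $\{r\}\in\cP$.
\end{theorem}
\begin{proof}
Start with the discrete partition. Suppose that the current quotient $Q$ is not prime, complete or a star. By Theorem~\ref{thm:cunningham}(a), Proposition~\ref{prop:family} gives a family $\cS$ in $Q$. Merge the classes in each member of $\cS$. Since a split of $Q$ lifts to a split of $X$, the new classes are sides of size at most $n-2$.

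If $u_{yb}u_{zc}\ne0$, then the corresponding product of entries of $w$ is nonzero. So by Lemma~\ref{lem:quotient}, invariant relations of $Q$ lift to invariant relations of $X$, and the new partition is invariant.

We make one exception in the rooted case. If the class $\{r\}$ belongs to a member $S$ of $\cS$, then $S$ lifts to an invariant vertex set, and we instead merge all classes outside $S$. Each step reduces the number of classes, so the process ends.
\end{proof}

Part (a) of the next proposition follows the pattern of \cite{Bic,DFKRZ}.

\begin{proposition}\label{prop:wreath}
Let $\cP$ be an invariant partition of a connected graph $X$ into sides, or the partition of any graph $X$ into connected components. Let $Q$ be the graph $X/\cP$, with each class colored by the isomorphism type of its piece.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If any two quantum isomorphic pieces are isomorphic, then
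\[
\Qut(X)\cong\big(\Qut(X_S)\big)_{S\in\cP}\iwr\Qut(Q).
\]
\item If $Q$ and all pieces are superrigid, then so is $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Identify the pieces of each type with a fixed model, and write the vertices of $X$ as pairs $(S,p)$. We omit the root from the magic unitary $g^S$ of $\Qut(X_S)$. Let $f$ be the magic unitary of the wreath product, with entries $h_{SS'}g^S_{pq}$. It respects colors and commutes with $\bigoplus_SA_{X[S]}$. The remaining edges have adjacency matrix $B$ with entries $1_{\partial S}(p)(A_Q)_{ST}1_{\partial T}(q)$. Since $g^S$ preserves $\partial S$, the $((S,p),(T,q))$ entries of $Bf$ and $fB$ are
\[
1_{\partial S}(p)\,(A_Qh)_{ST}\,1_{\partial T}(q)\qquad\text{and}\qquad1_{\partial S}(p)\,(hA_Q)_{ST}\,1_{\partial T}(q).
\]
These agree, so $u\mapsto f$ defines a $*$-homomorphism.

In the other direction, Lemma~\ref{lem:quotient} and the hypothesis show that $w$ satisfies the relations of $\Qut(Q)$. For fixed $S$, the $S\times S'$ blocks of $u$ have mutually orthogonal units $w_{SS'}$ with sum $1$. Hence their sum $\hat g^S$, taken over all $S'$ of the type of $S$, satisfies the relations of $\Qut(X_S)$. Its entries commute with each $w_{SS'}$, and $w_{SS'}\hat g^S_{pq}=u_{(S,p),(S',q)}$. Thus $h\mapsto w$, $g^S\mapsto\hat g^S$ defines an inverse. The isomorphism matches the fundamental representations, and therefore the comultiplications.

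(b) Let $v$ be a quantum isomorphism from $X$ to $X'$, and let $E$ be the matrix of $\cP$. We claim that $Ev=vE'$, where $E'$ is the matrix of a partition of $X'$ into sides. For the partition into components this follows from \eqref{eq:intertwine}, since $E$ is the support of a high power of $I+A_X$.

Let $X$ be connected. The magic unitary $\left(\begin{smallmatrix}0&v\\v^T&0\end{smallmatrix}\right)$ satisfies the relations of $\Qut(X\sqcup X')$. So, for fixed $a,b\in V(X')$, the pairs $(x,y)$ with $v_{xa}v_{yb}\ne0$ lie in a single orbital of $X\sqcup X'$. By Corollary~\ref{cor:restrict}, they lie in a single orbital of $X$. By \eqref{eq:intertwine}, each invariant matrix $M$ therefore has a unique partner $M'$ with $Mv=vM'$. The map $M\mapsto M'$ preserves the identity, products, transposes and entrywise operations, and sends $A_X$ to $A_{X'}$. Hence $E'$ is the matrix of an equivalence relation. Let $B$ be as in (a), and let $\Lambda$ be the diagonal $0$--$1$ matrix marking its nonzero rows. The classes of $E$ are sides exactly when $B$ and $\Lambda EBE\Lambda$ have the same support. This condition passes to $E'$, which proves the claim.

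By Lemma~\ref{lem:quotient} and superrigidity of the pieces, $w$ is a quantum isomorphism between the colored quotients. These are therefore isomorphic, and so $X\cong X'$.
\end{proof}

\section{Equitable partitions of chord diagrams}\label{sec:diagrams}

In a chord diagram, a \emph{gap} is the arc between two consecutive ends. An \emph{interval} is a sequence of consecutive ends, ordered clockwise. For an interval $I$, let $\inn(I)$ be the set of chords with both ends in $I$. Let $\out(I)$ be the set of chords with exactly one end in $I$, ordered by these ends. We use two elementary observations.

First, if the ends of a set of chords fill two intervals, then this set is a side. Second, let $C\subseteq\inn(I)$ be connected, and call the smallest subinterval of $I$ containing its ends the \emph{span} of $C$. Any other chord with exactly one end in the span crosses a chord of $C$. It follows that disjoint connected sets with no edges between them have nested or disjoint spans.

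The first observation has a converse, due to Courcelle \cite{Cou}. We include a proof.

\begin{lemma}\label{lem:geometric}
Let $\{S,T\}$ be a strong split of a connected circle graph $X$. In every chord diagram of $X$, the ends of $S$ form exactly two maximal intervals. The chords joining these intervals are those of $\partial S$.
\end{lemma}
\begin{proof}
By connectivity, it suffices to show that the ends of $T$ lie in two \emph{$S$-gaps}, meaning gaps of the subdiagram on $S$. The ends of a chord of $\partial T$ lie in $S$-gaps separated by exactly the chords of $\partial S$. The ends of any other chord of $T$ are separated by no chord of $S$.

Suppose that $X[S]$ is connected. Then any two $S$-gaps are separated by some chord of $S$. So each chord of $T\setminus\partial T$ lies in one $S$-gap, and the pairs of $S$-gaps used by chords of $\partial T$ are equal or disjoint. If only one pair is used, we are done because $X$ is connected. Two disjoint pairs $\{p,q\}$ and $\{p',q'\}$ would cut the ends of $S$ into four intervals. The two pairs are separated by the same chords, so each chord of $S$ has its ends in one of these intervals or in two opposite ones. Choose two opposite intervals, one between $p$ and a primed gap and one between $q$ and a primed gap. Their chords, together with the chords of $T$ that have an end in $p$ or $q$, fill two intervals of the whole diagram. They form a side that crosses $S$, a contradiction. The case where $X[T]$ is connected is symmetric.

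Now suppose that both are disconnected. Let $b\in\partial T$ have its ends in the $S$-gaps $p$ and $q$. It crosses every component of $X[S]$. The convex hulls of these components are disjoint, so we can number the components $C_1,\dots,C_k$ in their order along $b$, from $p$ to $q$. Then $p$ is a gap of the subdiagram on $C_1$, and another gap of that subdiagram contains $q$ and $C_2,\dots,C_k$. Any $b'\in\partial T$ crosses $C_2$, so it has an end in the latter gap. It crosses the same chords of the connected set $C_1$ as $b$ does, so its other end lies in $p$. By symmetry, $b'$ joins $p$ to $q$.

A chord of $T\setminus\partial T$ with an end in $p$ has both ends in $p$, and likewise for $q$. If some chords of $T$ avoid $p$ and $q$, then by connectivity one of them crosses a chord of $\partial T$, and hence all of $\partial T$. This would make $X[T]$ connected.
\end{proof}

\begin{lemma}\label{lem:dihedral}
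Draw a prime circle graph $X$ with equally spaced ends. Then $\Aut(X)$ is the group of symmetries of the drawing in $O(2)$. Moreover, $X$ has no disjoint automorphisms.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bouchet}, every automorphism comes from a symmetry. A nontrivial rotation fixes only diameters. A reflection fixes only chords perpendicular to its axis or along it. So the chords fixed by a nontrivial symmetry induce a complete graph, an edgeless graph or a star. In particular, the symmetries act faithfully.

Suppose that $\sigma$ and $\tau$ are disjoint. The support of $\sigma$ is fixed by $\tau$, and $\sigma$ acts on it without fixed points. So it induces a complete or edgeless graph. Then $y$ and $\sigma(y)$ are twins for any $y$ in the support, a contradiction.
\end{proof}

For the rest of this section, fix a chord diagram of $X$ and an equitable partition $\pi$. Call two gaps \emph{equivalent} if the chords separating them form a $\pi$-set. This is an equivalence relation, since $\pi$-sets are closed under symmetric difference.

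\begin{lemma}\label{lem:cut}
Let $I$ be an interval, and let $A,B,Z$ be $\pi$-sets with the following properties.
\begin{itemize}
\item $A$ is a nonempty proper initial segment of $\out(I)$.
\item $B$ is a subset of $\out(I)\setminus A$ that contains its first chord $b$.
\item $Z$ contains $\inn(I)$ and is disjoint from $\out(I)$.
\item No component of $X[Z\setminus\inn(I)]$ has neighbours in both $A$ and $B$.
\end{itemize}
Then some gap in $I$ after the ends of $A$ and before the end of $b$ is equivalent to the gap preceding $I$.
\end{lemma}
\begin{proof}
Let $A^*$ be the union of the components of $X[Z\setminus N(B)]$ that have a neighbour in $A$. Let $C$ be the set of chords in $Z\cap N(B)$ with a neighbour in $A\cup A^*$. Both are $\pi$-sets. There are no edges between $\inn(I)$ and $Z\setminus\inn(I)$, so the last hypothesis gives $C\subseteq\inn(I)$.

Let $e$ be the last end in $I$ of a chord of $A\cup A^*$, and let $p$ be the gap following $e$. The span of a component of $A^*$ inside $I$ contains an end of $A$ and not the end of $b$. So $p$ precedes the end of $b$. We claim that $C$ consists exactly of the chords of $\inn(I)$ with ends on both sides of $p$.

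A chord of $C$ crosses a chord of $A\cup A^*$ and a chord of $B$, so it has ends on both sides of $p$. Conversely, let $c\in\inn(I)$ have ends on both sides of $p$. Then $c\notin A^*$. If $e$ is an end of a chord of $A$, then $c$ crosses that chord. Otherwise $e$ is the last end of a component of $A^*$. In that case $c$ either has exactly one end in the span of this component, or it encloses the span and hence an end of $A$. In all cases $c$ has a neighbour in $A\cup A^*$. Since $c\notin A^*$, we must have $c\in N(B)$, so $c\in C$.

Thus the chords separating $p$ from the gap preceding $I$ form the $\pi$-set $A\cup C$.
\end{proof}

The following proposition is an analogue of the fact that color refinement identifies every vertex of a $3$-connected planar graph once three vertices of a face are fixed \cite{KPS}.

\begin{proposition}\label{prop:discrete}
Let $X$ be a prime circle graph. Each of the following conditions implies that $\pi$ is discrete.
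\begin{enumerate}[label=\textup{(\alph*)}]
\item For some cell $\{x\}$, a gap next to an end of $x$ is equivalent to a gap that is next to neither end of $x$.
\item Three equivalent gaps cut the diagram into three intervals with at least two ends each.
\end{enumerate}
\end{proposition}
\begin{proof}
The four gaps next to the ends of a singleton cell are equivalent. So in both cases there is an equivalence class of $m\ge3$ gaps that is not the set of four gaps next to the ends of one chord. It cuts the diagram into $m$ intervals. For each of them, $\out(I)$ is a $\pi$-set, and it is nonempty because $X$ is connected. Hence the set $C_{IJ}=\out(I)\cap\out(J)$ of chords joining two given intervals is a $\pi$-set. So is the set $Z$ of all chords with both ends in a single interval.

Suppose that the chords of $\out(I)$ do not all lead to the same interval. Let $A$ be the longest initial segment of $\out(I)$ whose chords lead to one interval $J$. Let the next chord lead to $J'\ne J$, and put $B=C_{IJ'}$. Whether a chord of $C_{IJ}$ crosses a chord of $B$ determines, and is determined by, the order of their ends in $I$. So, depending on the cyclic order of $I,J,J'$, the set $A$ consists of the chords of $C_{IJ}$ adjacent to all of $B$, or of those adjacent to none of $B$. Thus $A$ is a $\pi$-set. Each component of $X[Z]$ lies in one interval, so Lemma~\ref{lem:cut} applies. It gives a gap of our class inside $I$, a contradiction.

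The intervals are therefore matched in pairs, and $m\ge4$ is even. The chords with ends in a matched pair form a side. If $m=4$, then by primeness one of the two sides is a single chord, which we have excluded. So $m\ge6$, and each of these sides omits at least two chords. By primeness each is a single chord, which is then a $\pi$-set $C_{IJ}$.
\end{proof}

\section{Prime circle graphs}\label{sec:prime}

We now prove the main technical result.

\begin{theorem}\label{thm:prime}
A prime circle graph has no quantum symmetry.
\end{theorem}

Colors only add relations, so let $X$ be an uncolored prime circle graph with vertex set $V$, and fix its diagram. Call $X$ \emph{good} if, for some vertex $x$, all $x$-cells have size at most two. A good graph has no quantum symmetry, by Lemmas~\ref{lem:small} and~\ref{lem:dihedral}. To show that $X$ is good, it suffices to obtain a discrete partition from Lemma~\ref{lem:halving}.

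\begin{lemma}\label{lem:orbit}
There is an orbit $O$ such that, for each $x\in O$, the set $K_x=V\setminus N[x]$ is connected, has at least two vertices, and satisfies $N(K_x)=N(x)$.
\end{lemma}
\begin{proof}
Choose $x$ and a component $K$ of $X-N[x]$ with $|K|$ as large as possible. By Lemma~\ref{lem:terminal}, every vertex in the orbit $O$ of $x$ attains the same maximum, so it suffices to treat $x$. By maximality, each vertex of $N(K)$ is adjacent to each vertex of $V\setminus N[K]$. So $V\setminus N[K]$ is a side, and by primeness it equals $\{x\}$. Hence $K=K_x$ and $N(K)=N(x)$. Since $x$ has no twin, $|K|\ge2$.
\end{proof}

Fix such an orbit. For $x\in O$, all chords of $K_x$ lie on one side of the chord $x$. Let $I_x$ be the interval strictly between the ends of $x$ on the other side. It contains exactly one end of each neighbour of $x$ and nothing else, so it orders $N(x)$. Proposition~\ref{prop:discrete}(a) gives the following criterion.
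\begin{equation}\label{eq:segment}
\parbox{0.85\textwidth}{An equitable partition $\pi$ is discrete if, for some $x\in O$, both $\{x\}$ and a nonempty proper initial or final segment of $N(x)$ are $\pi$-sets.}
\end{equation}

\begin{lemma}\label{lem:caseA}
If, for some $x\in O$, a vertex is adjacent to all of $K_x$, then $X$ is good.
\end{lemma}
\begin{proof}
Put $K=K_x$, and let $J$ be the interval between the ends of $x$ that contains the ends of $K$. By hypothesis, along $J$ the first ends of all chords of $K$ precede all their second ends. Let $t$ be the minimum of $|N(y)\cap K|$ over $y\in N(x)$, and let $Z$ be the set of vertices $y\in N(x)$ attaining it. Then $t\ge1$ by Lemma~\ref{lem:orbit}. Also $t<|K|$, since otherwise $K$ would give a split.

Let $K_1$ be the set of chords of the first $t$ ends of $K$ in $J$, and $K_2$ the set of chords of the last $t$ ends. Since $K$ is connected, $K_1\ne K_2$. Write $Z=Z_1\sqcup Z_2$, where $Z_i$ consists of the vertices $y\in Z$ with $N(y)\cap K=K_i$. The chords of $Z_1$ end between the $t$-th and the $(t+1)$-st end of $K$, and those of $Z_2$ are placed symmetrically. The matrix
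\[
\diag(1_Z)\,A_X\diag(1_K)\,A_X\diag(1_Z)\in\cA_x
\]
equals $t$ on each $Z_i\times Z_i$, and equals $|K_1\cap K_2|<t$ on the rest of $Z\times Z$. As $1_Z1_Z^T\in\cA_x$, Lemma~\ref{lem:halving} applies to $Z_1,Z_2$. Let $\pi$ be the resulting partition.

By symmetry assume $Z_1\ne\emptyset$. Then $K_1=N(Z_1)\cap K$ is a $\pi$-set. By minimality of $t$, the interval $J$ begins with one end of each chord of $K_1$, followed by one end of each chord of $Z_1$. The gap after these ends is equivalent to the gap preceding $J$. Proposition~\ref{prop:discrete}(a) shows that $\pi$ is discrete.
\end{proof}

\begin{lemma}\label{lem:caseB}
If $O$ is not an independent set, then $X$ is good.
\end{lemma}
\begin{proof}
Choose adjacent $x,x'\in O$ with $\lambda=|K_x\cap K_{x'}|$ maximal. By Lemma~\ref{lem:caseA}, we may assume $\lambda>0$. For $y\in O$, let $l_y$ be the end of $y$ preceding $I_y$, and $r_y$ the end following it. For each neighbour $y\in O$ of $x$, exactly one of $l_y,r_y$ lies in $I_x$.

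\emph{Step 1: at most two neighbours $y\in O$ of $x$ satisfy $|K_x\cap K_y|=\lambda$.} By symmetry, it suffices to exclude two such neighbours $y,z$ with $l_y$ before $l_z$ in $I_x$. Since $I_y$ contains no whole chord, the cyclic order would be $l_x,l_y,l_z,r_x,r_y,r_z$. Then $y$ and $z$ are adjacent, and $I_y\subseteq I_x\cup I_z$. So $K'=K_x\cap K_z$ is contained in $K_y$. Maximality of $\lambda$ gives
\[
K_x\cap K_y=K_y\cap K_z=K'.
\]
Every chord of $K_y\setminus K'$ thus crosses $x$ and $z$ but not $y$. It has one end in $I_x\setminus I_y$ and the other in $I_z\setminus I_y$, so it crosses no chord of $K'$. As $K_y$ is connected, $K_y=K'\subseteq K_x$. But $|K_x|=|K_y|$, so $x$ and $y$ are twins, a contradiction.

The vertices counted in Step~1 form a union of $x$-cells. By Remark~\ref{rem:pair}, Lemma~\ref{lem:halving} gives a partition $\pi$ in which $\{x\}$ and $\{x'\}$ are cells. After a reflection, the diagram reads
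\[
l_x,\ \alpha,\ l_{x'},\ \beta,\ r_x,\ \gamma,\ r_{x'},\ \delta,
\]
where $\alpha,\beta,\gamma,\delta$ are possibly empty intervals. We have three $\pi$-sets:
\begin{itemize}
\item $K_0=K_x\cap K_{x'}$, the chords with both ends in $\delta$;
\item $L=K_x\setminus K_0$, the chords from $\gamma$ to $\delta$;
\item $R=K_{x'}\setminus K_0$, the chords from $\alpha$ to $\delta$.
\end{itemize}
The sets $L$ and $R$ have equal size, and they are nonempty because $x$ and $x'$ are not twins. Since $K_x$ and $K_{x'}$ are connected, every component of $X[K_0]$ has neighbours in both $L$ and $R$.

\emph{Step 2: if $H\subseteq\delta$ is the span of the component of $X[K_0]$ that starts first, then $\inn(H)$ is a $\pi$-set.} Order $L\cup R$ by the ends in $\delta$, and divide it into maximal \emph{runs} of chords from $L$ or from $R$. A chord of $R$ crosses a chord of $L$ exactly when it comes earlier in this order. So the run of a chord of $R$ is determined by its number of neighbours in $L$, and vice versa. Hence every run is a $\pi$-set.

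The span of each component of $X[K_0]$ meets at least two runs, and it lies inside $H$ or after $H$. Let $U$ be the union of all runs that precede the last run meeting $H$. A component lies inside $H$ exactly when it has a neighbour in $U$. This proves Step~2.

\emph{Step 3: $\pi$ is discrete.} The set $\out(H)=N(\inn(H))$ is a $\pi$-set. Hence so is $\inn(I)$, where $I$ is the interval complementary to $H$. The chords of $\out(I)=\out(H)$ have their ends in $I$ within $\alpha\cup\beta\cup\gamma$. Therefore $A=R\cap\out(I)$ is an initial segment of $\out(I)$. It is nonempty and proper, because $\out(H)$ meets both $R$ and $L$.

Apply Lemma~\ref{lem:cut} with $B=\out(I)\setminus A$ and $Z=\inn(I)$. It gives a gap equivalent to the two gaps bounding $H$. This gap cuts $I$ into two intervals. One contains $l_x$ and an end of $A$, and the other contains $r_{x'}$ and an end of $B$. Proposition~\ref{prop:discrete}(b) applies.
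\end{proof}

\begin{lemma}\label{lem:caseC}
Put $Y=V\setminus O$. If $O$ is independent and $X[Y]$ is not prime, then $X$ is good.
\end{lemma}
\begin{proof}
Since $O$ is independent, the $I_x$ with $x\in O$ are pairwise disjoint intervals of the subdiagram on $Y$. They all have the same length, which is at least two. Throughout this proof, ``consecutive'' refers to this subdiagram. By Theorem~\ref{thm:cunningham}(a), there are three cases.

\emph{Case 1: $X[Y]$ is disconnected.} Some vertex of $O$ has neighbours in two components of $X[Y]$. By invariance, every vertex of $O$ does. A component $C$ with minimal span has consecutive ends, which form an interval $H$ of the subdiagram.

Let $x\in N(C)\subseteq O$. The interval $I_x$ meets both $H$ and its complement. It contains neither of them, since it contains no whole chord. So $I_x$ passes over exactly one of the two boundaries of $H$. It follows that $1\le|N(C)|\le2$, and that $N(x)\cap C$ is a nonempty proper initial or final segment of $N(x)$.

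Fix $y\in C$. Both $C$ and $N(C)$ are unions of $y$-cells. Apply Remark~\ref{rem:pair} at $y$ with $Z=N(C)$. The resulting partition is discrete by \eqref{eq:segment}.

\emph{Case 2: $X[Y]$ is connected and has a strong split.} Let $\cS$ be the family given by Proposition~\ref{prop:family} for $X[Y]$. The matrix $E_\cS$ of its relation is invariant for $X$, by Corollary~\ref{cor:restrict}. In this case $\partial$ refers to $X[Y]$. By Lemma~\ref{lem:geometric}, for each $S\in\cS$ the subdiagram reads $S_1,T_1,S_2,T_2$, where $S_1,S_2$ are the intervals of ends of $S$.

Say that an end of $x\in O$ \emph{cuts} $S$ if it lies between two consecutive ends that both belong to $S$. Each end cuts at most one member of $\cS$. If neither end of $x$ cuts $S$, then $I_x$ contains each of $S_1,S_2$ entirely or not at all, so $N(x)\cap S\in\{\emptyset,\partial S\}$. Therefore
\[
Z_x=\bigcup\big\{S\in\cS:N(x)\cap S\notin\{\emptyset,\partial S\}\big\}
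\]
is the union of at most two members of $\cS$. It is a union of $x$-cells, because the numbers of neighbours of $x$ in $\partial S$ and in $S\setminus\partial S$ are entries of products of invariant matrices. As $\diag(1_{Z_x})E_\cS\in\cA_x$, Lemma~\ref{lem:halving} applies to these members of $\cS$.

Fix $S\in\cS$, and let $O_S$ be the set of chords of $O$ with an end that cuts $S$. Suppose that, for all $x\in O_S$, both the first and the last entry of $I_x$ belong to $S$. Then the ends of $S\cup O_S$ fill two intervals of the whole diagram, which gives a split of $X$. This is impossible. So, up to symmetry, there is an $x\in O_S$ such that $I_x$ begins with a nonempty proper final part of $S_1$ and stops in $T_1$ or $T_2$. Let $F$ be the set of chords of this part of $S_1$. It is a nonempty proper initial segment of $N(x)$.

If $I_x$ stops in $T_1$, then $N(x)\cap S=F$. Here $F\ne\partial S$, since otherwise the chords of the rest of $S_1$ would be disconnected from the other chords of $Y$. If $I_x$ stops in $T_2$, then it contains $S_2$, and $N(x)\cap S$ is the disjoint union of $F$ and $\partial S$. In both cases $S\subseteq Z_x$. In the partition $\pi$ given by Lemma~\ref{lem:halving}, the sets $S$, $\partial S$ and $N(x)$ are $\pi$-sets, and hence so is $F$. By \eqref{eq:segment}, $\pi$ is discrete.

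\emph{Case 3: $X[Y]$ is complete or a star.} The subdiagram reads $y_1\cdots y_my_1\cdots y_m$ or $c\,y_1\cdots y_m\,c\,y_m\cdots y_1$. Fix $x\in O$. If $x$ is adjacent to the center $c$ of the star, then $c$ is first or last in $N(x)$, since $I_x$ contains no whole chord. The set $\{c\}$ is invariant, so the partition into $x$-cells is discrete by \eqref{eq:segment}.

Otherwise the other ends of the chords of $N(x)$ form an interval $I'$ of the subdiagram, in the same or the reverse order. Let $Z$ be the set of $x'\in O\setminus\{x\}$ that have a common neighbour with $x$. For $x'\in Z$, the intervals $I_{x'}$ and $I'$ meet, have equal length and avoid $I_x$. So their intersection is an initial or final part of $I'$. As the $I_{x'}$ are disjoint, $|Z|\le2$.

The vertices of $N(x)$ are pairwise twins in $X[Y]$ but not in $X$. So some $x'\in Z$ is not adjacent to all of them. Then $N(x)\cap N(x')$ is a nonempty proper initial or final segment of $N(x)$. Remark~\ref{rem:pair} and \eqref{eq:segment} complete the proof.
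\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We use induction on $|V|$. By Lemmas~\ref{lem:caseB} and~\ref{lem:caseC}, we may assume that $O$ is independent and that $X[Y]$ is prime, where $Y=V\setminus O$. By induction, the entries $u_{yb}$ with $y,b\in Y$ commute. The products $e_\varphi=\prod_{y\in Y}u_{y\varphi(y)}$, indexed by the permutations $\varphi$ of $Y$, are then orthogonal projections with sum $1$.

For $x,a\in O$ we have $e_\varphi u_{xa}=0$ unless $N(a)=\varphi(N(x))$. Since $X$ has no twins, this holds for at most one $a$. So $e_\varphi u_{xa}$ is $0$ or $e_\varphi$, and $u_{xa}$ is a sum of projections $e_\varphi$. Hence $C(\Qut(X))$ is commutative.
\end{proof}

\begin{corollary}\label{cor:primerigid}
A prime circle graph with any coloring is superrigid.
\end{corollary}
\begin{proof}
Let $X'$ be quantum isomorphic to such a graph $X$, and put $W=X\sqcup X'$. Choose $x$ as in Lemma~\ref{lem:orbit} for the uncolored graph $X$. A symmetry of the diagram that fixes $x$ preserves $I_x$, so the stabiliser of $x$ has order at most two. By Theorem~\ref{thm:prime} and Corollary~\ref{cor:restrict}, the $x$-cells of $W$ inside $V(X)$ have size at most two. Some $a\in V(X')$ lies in the orbit of $x$ in $W$. Lemma~\ref{lem:small}(a) then embeds the connected graph $X$ in $X'$ as an induced subgraph. The two graphs have equally many vertices, so they are isomorphic.
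\end{proof}

\section{Quantum automorphisms of circle graphs}\label{sec:main}

Note that $\cR\subseteq\cC$, by taking the trivial group acting on one line.

\begin{proposition}\label{prop:upper}
Let $X$ be a connected circle graph with any coloring. Then $X$ is superrigid and $\Qut(X)\in\cC$. If $X$ has a root, then $\Qut(X)\in\cR$.
\end{proposition}
\begin{proof}
We use induction on the number $n$ of vertices. The cases $n\le2$ are clear. For $n\ge3$, take $\cP$ from Theorem~\ref{thm:partition}, and let $Q$ be the colored quotient. The pieces are rooted connected circle graphs on fewer than $n$ vertices. So they are superrigid, and their quantum automorphism groups lie in $\cR$. By Proposition~\ref{prop:wreath}(a),
\begin{equation}\label{eq:recursion}
\Qut(X)\cong\big(\Qut(X_S)\big)_{S\in\cP}\iwr\Qut(Q).
\end{equation}

Suppose that $Q$ is complete or a star. Quantum isomorphisms preserve the number of vertices of each color and degree, so $Q$ is superrigid. Moreover, $\Qut(Q)$ is the free product of the quantum symmetric groups on the sets of vertices with equal color and degree. By \eqref{eq:degenerate}, $\Qut(X)\in\cR$.

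Suppose that $Q$ is prime. It is superrigid by Corollary~\ref{cor:primerigid}. By Theorem~\ref{thm:prime} and Lemma~\ref{lem:dihedral}, $\Qut(Q)$ is a finite group $\Gamma\le O(2)$ acting faithfully on the lines that carry the chords of $Q$. So $\Qut(X)\in\cC$. If $X$ has a root $r$, then $\Gamma$ fixes the chord of the class $\{r\}$. Choosing a coordinate axis parallel to this chord makes $\Gamma$ diagonal, and so $\Qut(X)\in\cR$.

In both cases $X$ is superrigid by Proposition~\ref{prop:wreath}(b).
\end{proof}

For the converse we need enough prime graphs.

\begin{lemma}\label{lem:necklace}
Let $(\Gamma,\Omega)$ be a line action. There is a prime circle graph $Q$ with an action of $\Gamma$ such that $V(Q)$ contains $\Omega$ as a $\Gamma$-set, and $\Gamma$ is the group of all automorphisms of $Q$ that preserve each $\Gamma$-orbit.
\end{lemma}
\begin{proof}
Take a circle around the origin so large that the lines of $\Omega$ give chords with distinct ends. For arbitrarily large $N$, there is a $\Gamma$-invariant inscribed regular $N$-gon. For each of its vertices, add a chord that cuts off an arc of angle $\theta$ centered at that vertex. Choose $\theta\in(2\pi/N,4\pi/N)$ so that all ends are distinct. The new chords induce a cycle of length $N$. Let $Q$ be the graph of the whole diagram.

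Each chord of $\Omega$ crosses one or two chords of the cycle near each of its ends. For large $N$, all these places are far apart along the cycle. A cycle of length at least five is prime. Adding a vertex of degree at least two to a prime graph creates a split only if the new vertex has a twin. So adding the chords of $\Omega$ one at a time shows that $Q$ is prime.

Let $\Gamma'\supseteq\Gamma$ be the group of automorphisms that preserve each $\Gamma$-orbit. It acts faithfully on the cycle, since the chords of $\Omega$ have distinct neighbourhoods there. The stabilisers in this action have order at most two, so $|\Gamma'|\le2|\Gamma|$. At most $|\Gamma'|$ vertices of the cycle are fixed by a reflection in $\Gamma'$. For $N>2|\Gamma|$, some vertex therefore has a trivial stabiliser. Its orbit is a $\Gamma$-orbit, so $\Gamma'=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
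Proposition~\ref{prop:upper} gives one inclusion in (a) and (b). For the other inclusion we use graphs that have no colors apart from a possible root.

Attaching a path to the root of a connected graph, and moving the root to the far end of the path, does not change the quantum automorphism group. Indeed, each vertex of the path is determined by its distance from the new root. So a quantum group that is realised by a rooted connected circle graph is realised by one of any sufficiently large size.

Given a connected circle graph $Q$ on at least two vertices and rooted connected circle graphs $P_v$ for $v\in V(Q)$, form an uncolored graph $X$ by identifying the root of each $P_v$ with $v$. This is a circle graph, since we can insert the rest of the diagram of $P_v$ around one end of $v$. The sets $V(P_v)$ are sides with quotient $Q$, and the pieces have quantum automorphism groups $\Qut(P_v)$. If $V(Q)$ is invariant, then so is this partition, because its classes are the components of $X-E(Q)$. In that case \eqref{eq:recursion} holds, by Propositions~\ref{prop:wreath} and~\ref{prop:upper}.

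A single vertex realises (i). For (ii) and (iii), let $Q=K_{1,k}$, attach nothing to its center, and root $X$ at the center. Then $V(Q)$ is invariant, being the closed neighbourhood of the root. By \eqref{eq:degenerate}, two attached graphs of different sizes give a free product, and $k$ equal ones give a free wreath product with $\Sym_k^+$.

Now let $(\Gamma,\Omega)$ be a line action, and suppose that $\GG_1,\dots,\GG_m$ are realised by rooted connected circle graphs. If $\Gamma$ is diagonal, add a coordinate axis to $\Omega$ if it is not already present. Take $Q$ from Lemma~\ref{lem:necklace}. To the vertices of the $i$-th original orbit, attach copies of a graph realising $\GG_i$. To the vertices of each other orbit, attach copies of a path rooted at an end. For a large $L$, choose the sizes of the attached graphs between $L$ and $2L$, with different sizes for different orbits.

The resulting graph $X$ has $n\ge5L$ vertices, and $Q$ has no cut vertex. So a vertex $y$ lies outside $V(Q)$ exactly when, for some $x\ne y$, the component of $y$ in $X-x$ has fewer than $n/2$ vertices. By Lemma~\ref{lem:terminal}, $V(Q)$ is invariant. The color classes of the quotient are the $\Gamma$-orbits, so its quantum automorphism group is $\Gamma$, by Theorem~\ref{thm:prime} and Lemma~\ref{lem:necklace}. Orbits that carry the trivial group add no generators or relations to the wreath product. Thus
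\[
\Qut(X)\cong(\GG_1,\dots,\GG_m)\iwr\Gamma.
\]
If $\Gamma$ is diagonal, the vertex of the coordinate axis is fixed by $\Qut(X)$, and we can make it the root. This realises (iv), which proves (a) by induction. The same construction for arbitrary $\Gamma$ proves (b), with arbitrarily large graphs.

Finally, suppose that a circle graph consists of $n_i$ copies of each of the pairwise non-isomorphic connected graphs $X_i$. These are superrigid. So Proposition~\ref{prop:wreath}(a) and \eqref{eq:degenerate} show that its quantum automorphism group is the free product of the $\Qut(X_i)\wr_*\Sym_{n_i}^+$. Any finite list of members of $\cC$ is realised by connected circle graphs of distinct sizes. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Distance-hereditary graphs are circle graphs with no prime induced subgraph \cite{Bou88}. So the recursion \eqref{eq:recursion} meets only complete graphs and stars as quotients, and it uses only rules (i)--(iii). The same rules handle disjoint unions. Conversely, trees are distance-hereditary, and they realise everything that these rules generate \cite{DKRSZ,Meu}.

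(b) Disjoint automorphisms give quantum symmetry in any graph, by a theorem of Schmidt \cite{Sch}. For the converse, let $X$ be a colored circle graph without disjoint automorphisms. We use induction along \eqref{eq:recursion}, taking the partition into components if $X$ is disconnected.

Automorphisms of the pieces and of the colored quotient $Q$ lift to $X$, and disjoint ones have disjoint lifts. So none of these graphs has disjoint automorphisms. By induction, $\Qut(X_S)=\Aut(X_S)$ for every $S$. Also $\Qut(Q)=\Aut(Q)$. This is Theorem~\ref{thm:prime} if $Q$ is prime. Otherwise $\Qut(Q)$ is a single $\Sym_k^+$ with $k\le3$, which is classical \cite{Wan}.

If all $\Aut(X_S)$ are trivial, then $\Qut(X)\cong\Aut(Q)$. If some $\Aut(X_S)$ is nontrivial, then all the others are trivial. So $\Aut(Q)$ fixes $S$, and it must be trivial as well. Then $\Qut(X)\cong\Aut(X_S)$.
\end{proof}

\begin{remark}\label{rem:algorithm}
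The recursion runs in polynomial time. The partition of Theorem~\ref{thm:partition} is found by computing distances and strongly connected components. The classes met during the recursion form a laminar family, so there are $O(n)$ of them. The construction involves no choices, so two pieces are isomorphic exactly when their colored quotients are. For prime quotients on $k$ vertices, chord diagrams can be computed in polynomial time \cite{Bou87}, and Theorem~\ref{thm:bouchet} leaves at most $4k$ candidate isomorphisms to test.
\end{remark}

\begin{remark}
Complementation preserves both superrigidity and the quantum automorphism group. With Proposition~\ref{prop:wreath}, we can therefore compute the quantum automorphism group of every graph obtained from circle graphs by complements and disjoint unions. This includes the tree-cographs of \cite{Meu} and the block-cographs of \cite{FMP2}.
\end{remark}

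\end{document}
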